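\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{bm,amsmath,amssymb}
\begin{document}
\title{Lifetime of the dilute two-dimensional Bose condensate in the resonant regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-density law for the decay of a two-dimensional Bose condensate whose scattering length $a$ is much larger than the transverse confinement length $a_z$. In the universal limit $a_z/a\to0$, the leading process is four-body recombination. The inverse lifetime then varies with the gas parameter $x$ as $x^3/|\ln x|^{12}$, instead of $x^2/|\ln x|^6$. We show that the universal four-body constant is finite and strictly positive by calculating the spectrum of the slow atoms left by the collision. In a planar wave-guide a three-body term is also present. Its coefficient is not universal, and we obtain it without any adjustable parameter: it is proportional to $(a_z/a)^4\ln^8(5.9\,a/a_z)$.
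\end{abstract}
\maketitle

\section{Introduction}

Two bosons in a planar trap form a shallow dimer when their two-dimensional (2D) scattering length $a$ is large compared with the transverse oscillator length $a_z$ \cite{Petrov}. An atomic condensate in this resonant regime is therefore metastable. Pricoupenko and Olshanii estimated its lifetime $\tau$ as a function of the gas parameter $x=na^2$, where $n$ is the areal density \cite{PO}. They considered three-body recombination and kept a single hyperspherical channel.

The three-body process was later computed numerically at finite energy \cite{HH}. D'Incao, Anis and Esry obtained from a WKB argument a threshold law $a^2/|\ln ka|^6$, with a fitted prefactor assumed to be universal \cite{DAE}. For a condensate this gives $1/\tau\propto x^2/|\ln x|^6$. Recently, Liang, Yu and Tan derived the large-distance form of the three-body wave function and expressed the loss rate through a three-body scattering area, which enters as a parameter \cite{LYT}. Four-body recombination has been studied in three dimensions \cite{Four}, but we know of no treatment for the 2D condensate.

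We show here that at zero temperature, for $x\to0$ and $a\gg a_z$,
\begin{equation}
\frac1\tau\simeq\frac{\hbar}{ma^2}\left[\frac{C_3\,x^2}{(\ell+\eta)^6}+\frac{C_4\,x^3}{(\ell+2\eta)^{12}}\right].
\label{main}
\end{equation}
Here $m$ is the atomic mass, $\eta=\ln(4/3)$, and $\ell\simeq|\ln x|/2$ is the large root of
\begin{equation}
2\ell=\ln\frac{2\ell}{\pi e^{2\gamma+1}x},
\label{ell}
\end{equation}
with $\gamma$ Euler's constant. The number $C_4$ is universal, finite and strictly positive. The three-body coefficient is
\begin{equation}
C_3\simeq13.0\left(\frac{a_z}{a}\right)^4\ln^8\left(5.9\,\frac{a}{a_z}\right),
\label{C3}
\end{equation}
so that only the four-body term survives in the universal limit. As in Ref.~\cite{PO}, we leave out deeply bound molecules and count the products of a collision as lost.

The first part of the paper sets up the few-body wave functions that we need. The second part contains the results: we relate the loss rate to few-body fluxes, and then treat four and three atoms in turn. We use the standard framework of stationary scattering theory and matched asymptotic expansions \cite{Tan,LYT}.

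\section{Few-body scattering at zero energy}

\subsection{Zero-range model}

We set $\hbar=m=1$. When two atoms meet, the wave function obeys $\Psi=A^{(ij)}\ln(r_{ij}/a)+o(1)$, and the Schr\"odinger equation reads
\begin{equation}
-\frac12\sum_i\Delta_i\Psi+2\pi\sum_{i<j}A^{(ij)}\delta({\bf r}_{ij})=E\Psi .
\label{SE}
\end{equation}
There is no three-body force. The dimer has energy $-\kappa^2$, where $\kappa=2e^{-\gamma}/a$, and wave function $\phi_B=\kappa K_0(\kappa r)/\sqrt\pi$. We work in the center-of-mass frame, with relative coordinates of unit Jacobian.

The letter $L$ denotes the large logarithm of the problem at hand. Error terms in $L$ or $\ell$ are understood up to powers of $\ln L$ or $\ln\ell$.

\subsection{$N$ atoms at large distances}

Let $\Psi_N$ be the zero-energy state of $N\ge3$ atoms which grows most slowly at infinity and has only outgoing waves in the channels with bound states. Let $\rho^2=\sum_i({\bf r}_i-{\bf r}_{\rm cm})^2$, $L=\ln(\rho/a)\gg1$ and $P=N(N-1)/2$.

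If $\Psi_N\simeq A\ln(r_{ij}/\rho)+B$ at contact, the boundary condition is $B=LA$. An isotropic leading term $L^\alpha$ thus gives $A\simeq L^{\alpha-1}$. Inserting this source in Eq.~(\ref{SE}) and iterating, we get
\begin{align}
\Psi_N&=L^\alpha+L^{\alpha-1}\Big[\sum\ln\frac{r_{ij}}\rho+d_N\Big]+O(L^{\alpha-2}),\nonumber\\
A_N&=L^{\alpha-1}+L^{\alpha-2}\Big[{\sum}'\ln\frac{r_{ij}}\rho+d_N\Big]+O(L^{\alpha-3}),
\label{AN}
\end{align}
where ${\sum}'$ omits the pair in contact.

To fix $\alpha$ and $d_N$, we average Eq.~(\ref{SE}) over the hypersphere:
\begin{equation}
\frac{\partial_L^2\overline\Psi_N}{2N-4}+\partial_L\overline\Psi_N=P\,\overline A_N .
\label{avg}
\end{equation}
The leading order gives $\alpha=P$. The next order involves the mean of $\ln(r_{ij}^2/2\rho^2)$. On the full hypersphere this mean is $-H_{N-2}$, where $H_k=\sum_{j=1}^k1/j$. On the contact set it is $-H_{N-3}$, lowered by $\eta$ for the $2(N-2)$ pairs that share an atom with the pair in contact. The difference of harmonic numbers cancels the first term of Eq.~(\ref{avg}), leaving $d_N=P(N-2)\eta$. Hence
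\begin{equation}
\Psi_N=\prod_{i<j}\Big[\ln\frac{r_{ij}}a+(N-2)\eta\Big]\,\big[1+O(L^{-2})\big].
\label{PsiN}
\end{equation}
With this normalization, we call ${\cal J}_N$ the total outgoing flux of $\Psi_N$ in the channels with bound states.

\subsection{Three atoms: exact solutions}

For three atoms, $A$ depends on the vector ${\bf y}$ from the pair to the third atom. In terms of its Fourier transform $\chi$, the momentum-space wave function is
\begin{equation}
\widetilde\Psi({\bf k}_1,{\bf k}_2,{\bf k}_3)=-2\pi\frac{\sum_j\chi({\bf k}_j)}{\frac12\sum_jk_j^2-E}.
\label{wf}
\end{equation}
The contact condition becomes the Skorniakov--Ter-Martirosian equation \cite{STM,HH},
\begin{equation}
\ln\frac{\lambda^2}{\kappa^2}\;\chi({\bf p})=\frac2\pi\int\frac{d^2k\;\chi({\bf k})}{p^2+k^2+{\bf p}\cdot{\bf k}-E},
\label{STM}
\end{equation}
with $\lambda^2=3p^2/4-E$.

For $-\kappa^2<E\le0$, let $\Phi_\nu$ be the atom-dimer standing wave of angular momentum $\nu$. In each of the three channels it behaves, up to a constant phase, as
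\begin{equation}
\phi_B(r)\,e^{i\nu\varphi}\,[\cos\theta_\nu J_\nu(ky)-\sin\theta_\nu Y_\nu(ky)],
\label{stand}
\end{equation}
with $E=3k^2/4-\kappa^2$. These states are normalized to $6\pi\delta(k-k')/k=9\pi\delta(E-E')$. By the golden rule, the outgoing solution of $(H_3-E)\Xi=-S$, where $H_3$ is the three-body Hamiltonian and $S$ a symmetric source, carries the flux
\begin{equation}
{\cal J}=\frac29\sum_\nu|\langle\Phi_\nu|S\rangle|^2 .
\label{flux}
\end{equation}

At $E=0$ we solve Eq.~(\ref{STM}) by a Mellin transform, as has been done in three dimensions \cite{Mellin}. Let $t=3p^2/4\kappa^2$ and $\nu\ge0$. Expanding the kernel in powers of ${\bf p}\cdot{\bf k}$ shows that the right-hand side multiplies $t^{-u}e^{i\nu\varphi}$ by
\begin{equation}
{\cal K}_\nu(u)=\frac{2}{(-2)^\nu}\sum_{j\ge0}\frac{\Gamma(j+\frac\nu2+u)\,\Gamma(j+\frac\nu2+1-u)}{4^j\,j!\,(j+\nu)!}.
\label{K}
\end{equation}
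The factor $\ln t$ acts as a derivative in $u$. Therefore
\begin{align}
\chi_\nu&=\frac{3\sqrt\pi}{\kappa}e^{i\nu\varphi}\int_{{\rm Re}\,u=1/2}\frac{du}{2\pi i}F_\nu(u)\,t^{-u},\label{chi}\\
F_\nu(u)&=\exp\int_{1/2}^u{\cal K}_\nu(u')\,du'\nonumber
\end{align}
is a solution in the sense of distributions.

On the contour, ${\cal K}_\nu$ is real, even in ${\rm Im}\,u$ and exponentially decreasing. Thus $F_\nu$ tends to phases $e^{\pm i\theta_\nu}$ at the two ends. The singular part of the integral at $t=1$ is then $\cos\theta_\nu\,\delta(t-1)+\sin\theta_\nu/[\pi(t-1)]$, taken as a principal value. Its Fourier transform gives exactly Eq.~(\ref{stand}), so that Eq.~(\ref{chi}) represents $\Phi_\nu$.

From Eq.~(\ref{K}) we have ${\cal K}_0\simeq2/(1-u)+2\eta$ near $u=1$, and ${\cal K}_2\simeq1/[2(1+u)]+\eta/2-3/4$ near $u=-1$. Hence $F_0\simeq c_0(1-u)^{-2}$ and $F_2\simeq c_2(1+u)^{1/2}$, with
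\begin{align}
c_0&=\frac14\exp\int_{1/2}^1\Big[{\cal K}_0-\frac2{1-u}\Big]du\simeq0.519,\\
c_2&=\sqrt{\frac23}\exp\int_{-1}^{1/2}\Big[\frac1{2+2u}-{\cal K}_2\Big]du\simeq1.255 .
\end{align}

In the $d$ wave, the branch point at $u=-1$ controls the small momenta. Writing $\chi_2=p_+^2f$ with $p_+=p_x+ip_y$, Hankel's integral gives
\begin{equation}
f=-\frac{9c_2}{8\kappa^3}\Big[\ln\frac{\kappa^2}{\lambda^2}+\frac\eta2-\frac34\Big]^{-3/2},
\label{f}
\end{equation}
with a relative error of order $\ln^{-2}(\kappa/\lambda)$. The exponent agrees with the adiabatic potentials of Ref.~\cite{DAE}.

In the $s$ wave, the pair amplitude of $\Phi_0$ is
\begin{equation}
\frac\kappa{\sqrt\pi}\int\frac{du}{2\pi i}F_0(u)\frac{\Gamma(1-u)}{\Gamma(u)}\Big(\frac{\kappa^2y^2}3\Big)^{u-1}.
\end{equation}
The integrand has a triple pole at $u=1$. A closed contour around this pole produces no boundary term, so the residue is a solution by itself. It has the form (\ref{AN}), with
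\begin{equation}
A_3=\Big[\ln\frac ya+\frac32\eta\Big]^2+{\rm const}.
\label{A3}
\end{equation}
This is the polynomial found in Ref.~\cite{LYT} as the leading term at large distance. For zero range it holds at all distances. It contains no dimer wave, so it is the state $\Psi_3$, and it carries no flux. Moving the contour past the pole also shows that
\begin{equation}
\Phi_0\simeq\sigma\Psi_3\quad(\rho\ll a),\qquad\sigma=\frac{2c_0\kappa}{\sqrt\pi},
\label{short}
\end{equation}
up to power corrections in $\rho/a$.

\section{Which process limits the lifetime of the dilute gas?}

\subsection{From few-body fluxes to the loss rate}

Inelastic rates are proportional to local correlation functions \cite{Kagan}. When $N$ atoms are much closer than the healing length $\mu^{-1/2}$, where $\mu$ is the chemical potential, the $N$-body density factorizes as $G_N|\Psi_N|^2$ \cite{WC,LYT}. There are then $G_N{\cal J}_N/N!$ events per unit area and time, and each removes $N$ atoms from the condensate.

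We first need the pair correlation at short distance, $g_2=\ln^2(r/a)/\ell^2$. The adiabatic relation \cite{WC} gives $\partial{\cal E}/\partial\ln a=\pi n^2/\ell^2$ for the energy density ${\cal E}$. Popov's equation of state \cite{Popov},
\begin{equation}
n=\frac\mu{4\pi}\ln\frac{\kappa^2}{e\mu},
\end{equation}
gives $\mu^2/4\pi$ for the same derivative. Hence $\ell=2\pi n/\mu$, which is Eq.~(\ref{ell}), with a relative error $O(\ell^{-2})$.

We now match at distances $\rho\ll\mu^{-1/2}$ such that $|\ln(\mu\rho^2)|\ll\ell$. There the expansion in the coupling $1/\ell$ applies. A connected correlation of three or more atoms requires at least two interactions. The $N$-body density is therefore $n^N\prod_{i<j}g_2(r_{ij})$ up to second order. Comparison with Eq.~(\ref{PsiN}) gives
\begin{equation}
G_N=\frac{n^N}{[\ell+(N-2)\eta]^{N(N-1)}}\big[1+O(\ell^{-2})\big].
\label{GN}
\end{equation}
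This yields Eq.~(\ref{main}), with
\begin{equation}
C_3=\frac{{\cal J}_3}{2a^2},\qquad C_4=\frac{{\cal J}_4}{6a^4}.
\label{CJ}
\end{equation}

The remaining processes are smaller by a power of $x$. Up to logarithms, the medium and the collision energies of order $\mu$ change the dimensionless three-body amplitude by $O(x)$. The square of this change contributes $O(x^4)$ to the bracket of Eq.~(\ref{main}), as do five-body events. Its interference with the wave-guide amplitude contributes $O(x^3a_z^2/a^2)$. This is smaller by $\sqrt x$ than the geometric mean of the two terms retained.

\subsection{Four-body recombination: the universal term}

Since $\Psi_3$ carries no flux, dimensional analysis alone cannot tell whether $\Psi_4$ does. We settle the question by calculating its amplitude for a dimer and two atoms, one of which is slow.

\subsubsection{Amplitude and finiteness of the flux}

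Let ${\bf x}_1,{\bf x}_2,{\bf x}_3$ and ${\bf R}$ be the positions of atoms 1, 2, 3 and 4 relative to the center of mass of the first three. The kinetic energy of ${\bf R}$ is $-\frac23\Delta_R$. By Eq.~(\ref{SE}), the Fourier transform $\Xi_{\bf q}$ of $\Psi_4$ with respect to ${\bf R}$ obeys
\begin{equation}
\Big(H_3+\frac23q^2\Big)\Xi_{\bf q}=-2\pi\sum_{j=1}^3A^{(j4)}e^{-i{\bf q}\cdot{\bf x}_j}.
\end{equation}
The amplitudes entering Eq.~(\ref{flux}) are thus exactly
\begin{equation}
M_\nu({\bf q})=6\pi\int d^2r\,d^2y\;\Phi_\nu^*\,A^{(14)}e^{-i{\bf q}\cdot{\bf x}_1},
\label{M}
\end{equation}
where $\Phi_\nu$ has energy $E=-2q^2/3$. Atom 4 is free in three of the six equivalent channels. The channels with a trimer or with two dimers add non-negative fluxes. Therefore
\begin{equation}
{\cal J}_4\ge\frac1{9\pi^2}\int_{q^2<3\kappa^2/2}d^2q\sum_\nu|M_\nu({\bf q})|^2 .
\label{J4}
\end{equation}

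A four-body flux diverges if three atoms can recombine while the fourth is arbitrarily far away. This is the only subprocess available at zero energy. To examine it, we expand the part of $\Psi_4$ that does not oscillate with $R$ in powers of $1/R$, with coefficients depending on $\ln R$.

The terms of order $R^0$ and $R^{-1}$ are annihilated by $H_3$. The first grows only logarithmically with the size of the triplet. It is thus proportional to $\Psi_3$ and emits nothing. The second would be a symmetric solution growing linearly, and there is none because $\sum_j{\bf x}_j=0$. Emission therefore starts at order $R^{-2}$. The associated flux is $O(R^{-4})$ up to logarithms, which is integrable over ${\bf R}$. Hence ${\cal J}_4$ is finite.

The state $\Psi_4$ is also unique. The difference of two such states has no incoming wave, hence no outgoing flux, and would be a bound state at $E=0$. By scaling, its energy would not depend on $a$. The adiabatic relation then forces $A=0$, so the difference vanishes. Thus $C_4$ is a pure number.

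\subsubsection{Emission of a slow atom}

We evaluate $M_2$ for $L=\ln(\kappa/q)\gg1$. We first check that Eq.~(\ref{f}) remains valid at $E=-2q^2/3$ and $p\sim q$. Split the integral in Eq.~(\ref{STM}) at $k=Q$, with $Q\gg q$ and $\ln(Q/q)\ll L$. For $k>Q$ the energy is negligible, and this part equals $p_+^2$ times a constant independent of $p$ and $E$. For $k<Q$, $f$ is constant up to relative order $1/L$. The shift ${\bf k}\to{\bf k}-{\bf p}/2$ then gives $\frac12p_+^2f\,[\ln(Q^2/\lambda^2)+{\rm const}]$. The left-hand side is of order $Lp_+^2f$. So, up to relative order $L^{-2}$, $f$ depends on $p$ and $E$ only through $\lambda$, as required.

Next we locate the dominant region in Eq.~(\ref{M}). Since $A^{(14)}$ is rotationally invariant, the average over global rotations replaces the plane wave by $J_2(qx_1)$, up to a phase. By Eqs.~(\ref{wf}) and (\ref{f}), the non-oscillating part of $\Phi_2$ falls as $\rho^{-4}$, up to logarithms, for $a\ll\rho\ll1/q$. It falls exponentially beyond. Hyperradii below $\rho$ thus carry a fraction of order $(q\rho)^2$ of the integral, which is dominated by $\rho\sim1/q$.

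The oscillating parts do not alter this. The dimer wave in $\Phi_2$ decreases as $y^{-1/2}$, with a wave number tending to $2\kappa/\sqrt3$. Along its direction, the outgoing waves in $A^{(14)}$ of order $y^{-1/2}$ or $y^{-3/2}$ belong to the two-fragment channels or to the edge of the three-fragment channel. Their wave numbers are at least $\sqrt{3/2}\,\kappa$. The dimer wave therefore has no stationary phase with them, nor with the smooth part of $A^{(14)}$. The other products involving an oscillating part are absolutely integrable. All these terms contain $J_2(qx_1)$ and vanish as $q\to0$.

We can therefore use Eq.~(\ref{AN}), which reads
\begin{equation}
A^{(14)}\simeq L^5+L^4\,[2\zeta_{12}+2\zeta_{13}+\zeta_{23}+12\eta],
\label{A4}
\end{equation}
with $\zeta_{ij}=\ln(r_{ij}/a)-L$.

The term $L^5$ selects Eq.~(\ref{wf}) at ${\bf k}_1=-2{\bf q}/3$ and ${\bf k}_2={\bf k}_3={\bf q}/3$, where the denominator equals $q^2$. We have $\lambda^2=q^2$ for ${\bf k}_1$ and $\lambda^2=3q^2/4$ for ${\bf k}_2$ and ${\bf k}_3$. The resulting contribution to $M_2$ is
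\begin{equation}
\frac{9\pi^2c_2}{2^{3/2}\kappa^3}\,e^{-2i\varphi_q}L^{7/2}\Big[1+\frac1L\Big(\frac9{16}-\frac{5\eta}8\Big)\Big].
\label{Mlead}
\end{equation}

For the term $L^4$ we may take $f$ constant. We need the averages of $\zeta_{ij}$ with the weight $\Phi_2^*e^{-i{\bf q}\cdot{\bf x}_1}$. Let ${\bf k}$ be the relative momentum of the pair $ij$ and ${\bf p}$ the momentum of the third atom. Then
\begin{equation}
\widetilde\Phi_2\propto\frac{\frac32p_+^2+2k_+^2}{k^2+\lambda^2}.
\label{twoterms}
\end{equation}
The two terms correspond to $K_0(\lambda r_{ij})$ and $K_2(\lambda r_{ij})$. Their logarithmic moments follow from the derivative at $\epsilon=0$ of the Weber--Schafheitlin integral,
\begin{align}
&\int_0^\infty\! r^{1+2\epsilon}K_l(\lambda r)J_l(kr)\,dr
=\frac{4^\epsilon k^l\,\Gamma(l+1+\epsilon)\Gamma(1+\epsilon)}{l!\,\lambda^{l+2+2\epsilon}}\nonumber\\
&\qquad\times{}_2F_1\big(l+1+\epsilon,1+\epsilon;l+1;-k^2/\lambda^2\big).
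\end{align}
For the pair 23, $k=0$ and $\lambda=q$, so $\langle\zeta_{23}\rangle=0$. For the pairs 12 and 13, $k=q/2$ and $\lambda^2=3q^2/4$. The two terms of Eq.~(\ref{twoterms}) then have weights $1/4$ and $3/4$, and moments $-\eta/2$ and $2-9\eta/2$. This gives $\langle\zeta_{12}\rangle=\langle\zeta_{13}\rangle=(3-7\eta)/2$.

The bracket in Eq.~(\ref{A4}) thus averages to $6-2\eta$. Combining this with Eq.~(\ref{Mlead}), we obtain
\begin{equation}
|M_{\pm2}|^2=\frac{81\pi^4c_2^2}{8\kappa^6}\Big[\ln\frac\kappa q+\frac{15}8-\frac{3\eta}4\Big]^7\big[1+O(L^{-2})\big].
\label{soft}
\end{equation}

The constant $c_2$ is defined by the exponential of a finite real number and cannot vanish. The integrand of Eq.~(\ref{J4}) is non-negative, and Eq.~(\ref{soft}) makes it strictly positive for all small $q$. We conclude that
\begin{equation}
0<C_4<\infty .
\end{equation}
This conclusion uses only the leading term of Eq.~(\ref{Mlead}). Physically, the distant atom deforms the triplet into a $d$ wave, from which recombination is allowed.

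Each event of this kind releases two free atoms. For $\sqrt\mu\ll q\ll\kappa$, the channels $\nu=\pm2$ therefore produce slow atoms at the rate
\begin{equation}
\frac{d\dot n}{d^2q}\simeq\frac{3\pi^2c_2^2}{16}\,\frac{n^4}{\kappa^6}\,\frac{[\ln(\kappa/q)+1.659]^7}{(\ell+2\eta)^{12}} .
\label{spectrum}
\end{equation}

\subsection{Three-body recombination: the wave-guide term}

We now restore a transverse oscillator of frequency $\omega_z=1/a_z^2$, and set $L=\ln(a/a_z)\gg1$. The three-dimensional scattering length is then $a_{3D}\simeq-\sqrt{\pi/2}\,a_z/L$ \cite{Petrov}. We assume that $|a_{3D}|$ exceeds the range of the forces. We also assume that the three-body scattering hypervolume \cite{Tan} is $O(a_{3D}^4)$, which excludes an Efimov resonance.

The guide adds to the free propagator a part $G_e$ due to the excited transverse states. Between two collisions of the same pair, its value at the dimer energy is already included in $a$ and must be subtracted. Let $X_\Psi$ and $X_\Phi$ be the sources $2\pi\sum A\,\delta({\bf r}_{ij})$ of $\Psi_3$ and $\Phi_0$. The two-potential formula gives ${\cal J}_3=\frac29|T|^2$, with
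\begin{equation}
T=-\langle X_\Phi|G_e|X_\Psi\rangle+\langle X_\Phi|G_e\,\hat t\,G_e|X_\Psi\rangle-\dots,
\label{T}
\end{equation}
where $\hat t$ is the two-body $t$-matrix.

The operator $G_e$ acts at momenta of order $1/a_z$, where $\hat t\simeq-2\pi/L$. Each further collision at this scale therefore costs a factor $1/L$. A return to distances of order $a$ between two insertions of $G_e$ costs a factor $L^4a_z^2/a^2$. Three terms contribute at orders $L^4$ and $L^3$, and we can use Eq.~(\ref{short}) in all of them.

We write $G_e$ as an integral over imaginary time $s$ and set $w=e^{-2\omega_zs}$. By Mehler's formula, a time $s$ after a collision of the pair $ij$, the transverse ground state is multiplied by
\begin{equation}
\frac{e^{-w\xi^2/(1-w)}}{\sqrt{1-w}},\qquad\xi=\frac{z_i-z_j}{\sqrt2\,a_z}.
\end{equation}
When a different pair is in contact, $\xi$ is Gaussian with variance $3/8$. The mean product of two such factors is then
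\begin{equation}
W(w,w')=\Big(1-\frac w4-\frac{w'}4-\frac{ww'}2\Big)^{-1/2}.
\end{equation}
In particular $W(w,0)=\sum_jh_jw^j$, with $h_j=\binom{2j}j16^{-j}$. Subtracting the value at $w=0$ leaves the excited states.

\emph{Two collisions of different pairs.} There are six ordered choices. The planar propagator $e^{-s(p^2+k^2+{\bf p}\cdot{\bf k})}$ averages $\sigma A_3(y)A_3(y')$ over a normalized Gaussian, for which $\langle\ln y^2\rangle=\langle\ln y'^2\rangle=\ln4s-\gamma$. With Eq.~(\ref{A3}),
\begin{align}
T_1&\simeq-24\pi^2\sigma\!\int_0^\infty\!\! ds\,[W(w,0)-1]\Big[\ln\frac a{2\sqrt s}+\frac{\gamma-3\eta}2\Big]^4\nonumber\\
&=-24\pi^2\sigma a_z^2\,[bL^4+b_1L^3+O(L^2)],
\end{align}
where
\begin{align}
b&=\sum_{j\ge1}\frac{h_j}{2j}=\ln(8-4\sqrt3)\simeq0.06934,\\
b_1&=2b\,(2\gamma-\ln2-3\eta)+\sum_{j\ge1}\frac{h_j\ln j}j\simeq-0.0453 .\nonumber
\end{align}
The constant $b$ is that of the known confinement-induced cubic term in the mean-field energy \cite{Merloti}.

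\emph{Two collisions of the same pair.} After subtraction, and for $\lambda a_z\ll1$, the propagator is
\begin{align}
&\int_0^\infty\!\frac{ds}{4\pi s}\big(e^{-\lambda^2s}-e^{-\kappa^2s}\big)\Big[\frac1{\sqrt{1-w}}-1\Big]\nonumber\\
&\qquad\simeq-\frac{\ln2}{4\pi}\,a_z^2(\lambda^2-\kappa^2).
\end{align}
This is the effective-range term of the guide. For $p\gg\kappa$, the Fourier transform of $A_3$ is $4\pi\ln(pa)/p^2$ at leading order. Summing over the three pairs,
\begin{align}
T_2&\simeq\frac{3\ln2}{4\pi}\sigma a_z^2\int_{1/a}^{1/a_z}\!d^2p\;\frac{3p^2}4\Big[\frac{4\pi\ln pa}{p^2}\Big]^2\nonumber\\
&=6\pi^2\ln2\;\sigma a_z^2L^3 .
\end{align}

\emph{Three collisions.} There are twelve sequences in which consecutive pairs differ. Sequences with a repeated pair lose one more power of $L$. At leading order we may set $A_3=L^2$. The two planar heat kernels then overlap to $1/[4\pi(s+s')]$, and
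\begin{align}
T_3&\simeq12(2\pi)^2\sigma L^4\Big(\!-\frac{2\pi}L\Big)\!\iint\!\frac{ds\,ds'\,W_c(w,w')}{4\pi(s+s')}\nonumber\\
&=-24\pi^2\sigma a_z^2\,IL^3 .
\end{align}
Here $W_c=W(w,w')-W(w,0)-W(0,w')+1$, and \cite{note}
\begin{equation}
I=\frac12\int_0^1\!dv\int_0^\infty\!dS\;W_c\big(e^{-Sv},e^{-S(1-v)}\big)\simeq0.712 .
\label{I}
\end{equation}

Distances of order $|a_{3D}|$ add a planar three-body coupling of order $a_{3D}^4/a_z^2\sim a_z^2/L^4$. Multiplied by $\Phi_0\Psi_3\simeq\sigma L^6$, it enters $T$ only at order $L^2$.

Adding the three terms, we find
\begin{align}
T&=-24\pi^2b\,\sigma a_z^2\,(L+\beta)^4\,[1+O(L^{-2})],\\
\beta&=\frac{b_1+I-\frac14\ln2}{4b}\simeq1.78 .
\end{align}
Equations (\ref{flux}), (\ref{short}) and (\ref{CJ}) finally give
\begin{equation}
C_3=1024\pi^3e^{-2\gamma}c_0^2b^2\,\frac{a_z^4}{a^4}(L+\beta)^8\,[1+O(L^{-2})],
\end{equation}
which is Eq.~(\ref{C3}).

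\section{Conclusion}

We have obtained the low-density law (\ref{main}) for the lifetime of a resonant 2D condensate, without truncating the few-body channels. (a) In the universal limit, the condensate decays by four-body recombination, and $\tau$ is proportional to $a^2|\ln x|^{12}/x^3$. This exceeds the three-body estimate by a factor of order $|\ln x|^6/x$. (b) The three-body term comes from virtual transverse excitations. At fixed gas parameter it disappears relative to the four-body term as $a/a_z$ grows. The two terms are equal when $x/\ell^6\simeq C_3/C_4$. They can be told apart by their density dependence and by the slow atoms of Eq.~(\ref{spectrum}).

We have not determined the value of $C_4$, which requires the four-body amplitudes at momenta of order $\kappa$. Our expansions require $\ell\gg1$ and $\ln(a/a_z)\gg1$, so they are not quantitative for the example $x=10^{-2}$, $a=10a_z$ of Ref.~\cite{PO}. Finally, deeply bound molecules add a species-dependent term to $C_3$, which may dominate for alkali atoms. They also make the four-body term harder to isolate.

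\begin{thebibliography}{99}
\bibitem{note} The inner integral in Eq.~(\ref{I}) is symmetric about $v=1/2$ and nearly constant. It equals $4\ln2/\sqrt3-2b=1.462$ at $v=0$ and $2\ln(8/3)-8b=1.407$ at $v=1/2$. An elementary quadrature gives $1.419$ at $v=1/4$. The five-point rule then gives the value quoted.
\end{thebibliography}

\end{document}
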